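\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title[The Moment Criterion for Planar Optimal Transport]{A Short Proof of the Moment Criterion for Planar Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 49Q22}
\keywords{Optimal transportation, Monge-Amp\`ere equations, Cauchy moments}

\begin{abstract}
Rakshit and Sen characterized smooth optimal transport from a convex planar domain by the vanishing of a sequence of Cauchy moments. We give a shorter and more elementary proof of their theorem. One identity between $2$-forms replaces both the partial Legendre transform and the reconstruction of the potential from a holomorphic function. One count of preimages turns local invertibility into global invertibility. No singular integrals are needed. We also give short proofs of their generator theorem and of their two criteria for the disk.
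\end{abstract}
\maketitle

\section{Introduction}

The problem of rearranging one mass distribution into another at least cost was posed by Monge \cite{Monge} and recast as a linear program by Kantorovich \cite{Kant}. When the cost is the squared distance and the source has a density, Brenier \cite{Brenier} showed that the minimizer is unique and is the gradient of a convex function; see also McCann \cite{McCann}. This is the only cost considered below.

The smoothness of the minimizer depends on the shape of the domains. Caffarelli \cite{Caf1} proved interior regularity for convex targets and showed that the map can jump otherwise. Between smooth uniformly convex domains, regularity up to the boundary is due to Delano\"e \cite{Delanoe} in the plane and to Caffarelli \cite{Caf2} and Urbas \cite{Urbas} in all dimensions. Chen-Liu-Wang \cite{CLW} removed the uniformity. For nonconvex planar targets, see Wolfson \cite{Wolfson} and Chodosh-Jain-Lindsey-Panchev-Rubinstein \cite{Chodosh} for obstructions, and McCann-Rakshit \cite{MR} for a smooth example. Rakshit and Sen \cite{RS} recently determined exactly which targets receive a smooth transport from a given convex source.

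As in \cite{RS}, the source $\Omega$ and the target $\Lambda$ are bounded planar domains of equal area, each carrying Lebesgue measure. Curves are smooth and $2\pi$-periodic, and a curve is \emph{regular} if its derivative never vanishes. To two curves $\alpha=(x,y)$ and $\beta=(p,q)$ we attach the mixed curves
\[
 \zeta(t)=x(t)+iq(t),\qquad \eta(t)=p(t)+iy(t).
\]
The main characterization of \cite{RS} is the following.

\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{thm:main}
Let $\Omega$ be a smooth bounded convex domain, let $\alpha$ be a positively oriented regular parametrization of $\partial\Omega$, and let $\Lambda$ be a smooth Jordan domain. The following are equivalent.
\begin{enumerate}
\item The optimal transport map $T$ from $\Omega$ to $\Lambda$ is smooth on $\overline\Omega$.
\item There is a positively oriented regular parametrization $\beta$ of $\partial\Lambda$ such that $\zeta$ is a positively oriented regular Jordan curve and
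\begin{equation}\label{eq:moments}
 \int_0^{2\pi}\eta\,\zeta^j\zeta'\,dt=0\qquad(j=0,1,2,\ldots).
\end{equation}
\end{enumerate}
In this case $T:\overline\Omega\to\overline\Lambda$ is a diffeomorphism, $DT>0$ on $\overline\Omega$, and $T\circ\alpha=\beta$.
\end{thm}

The only earlier proof we know is that of \cite{RS}. It obtains necessity from the partial Legendre transform. For sufficiency it extends $\eta$ holomorphically by the Sokhotski-Plemelj formulas, applies the Hopf lemma, and inverts a coordinate map one vertical section at a time. It then calls on the reconstruction theory of \cite[Section 3]{RS}, which consists of a Hessian formula, a period criterion and a supporting-plane criterion.

We keep the holomorphic extension and the Hopf lemma. Three observations replace the rest.
\begin{enumerate}[label=\Roman*.]
\item A map $(p,q)$ on $\Omega$ is an area-preserving gradient, locally, exactly when $d(p+iy)\wedge d(x+iq)=0$. The moment conditions are therefore Stokes' theorem on $\Omega$ itself. Read backwards, the same equation produces the transport with no Hessian, period or supporting-plane computation.
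\item A map with positive Jacobian takes each value as often as its boundary curve winds around that value. This one fact handles the source, the target and the mixed domain.
\item After the value at the pole is subtracted, the Cauchy integral has a bounded integrand. Its boundary values then come from dominated convergence.
\end{enumerate}

The other three existence criteria of \cite{RS} also have short proofs, which we include. They play no part in the proof of Theorem \ref{thm:main}. For $f$ holomorphic on $D\subset\C$, put
\begin{equation}\label{eq:XY}
 X(z)=(\Rea z,\Ima f(z)),\qquad Y(z)=(\Rea f(z),\Ima z).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{RS}}]\label{thm:generator}
Let $D$ be open and connected, and let $f\in\Hol(D)$ satisfy $\Rea f'>0$. Suppose that $X$ and $Y$ are injective with bounded images $\Omega$ and $\Lambda$, that $\Rea\int f\,dz$ is independent of the path, and that
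\begin{equation}\label{eq:support}
 \Rea\int_z^w f(\xi)\,d\xi\ge \Rea f(z)\Rea(w-z)-\Ima f(w)\Ima(w-z)\qquad(z,w\in D).
\end{equation}
Then $T=Y\circ X^{-1}$ is smooth and is the unique optimal transport map from $\Omega$ onto $\Lambda$. Moreover $T=\nabla u$ for a convex function $u$ on $\R^2$ with $D^2u>0$ and $\det D^2u=1$ in $\Omega$.
\end{thm}

Let $J(a,b)=(-b,a)$, let $\Hil e^{ikt}=-i\sgn(k)e^{ikt}$ be the Hilbert transform, and let $K=\Hil\partial_t$. The last two act on vectors componentwise. By a \emph{circle diffeomorphism} we mean a positively oriented regular parametrization of the boundary of the unit disk $\D$.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{RS}}]\label{thm:disk}
For a smooth Jordan domain $\Lambda$ of area $\pi$, the following are equivalent.
\begin{enumerate}
\item The optimal transport map from $\D$ to $\Lambda$ is smooth on $\overline\D$, with $DT>0$.
\item $\partial\Lambda$ is parametrized by $J\Hil\alpha+c$ for a circle diffeomorphism $\alpha$ and some $c\in\R^2$.
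\item $\partial\Lambda$ has a positively oriented smooth parametrization $g$ such that $Kg$ never vanishes and $g'\cdot K(Kg/|Kg|)=0$.
\end{enumerate}
\end{thm}

We do not treat the results of \cite{RS} on discontinuities, perturbations and approximation.

\subsection{Sources of the ideas}
The three theorems, the mixed curves and the holomorphic generator $f$ are due to Rakshit and Sen. Our contribution is the shorter route, and its tools are classical. Observation I is a coordinate form of the fact that special Lagrangian surfaces in $\C^2$ are holomorphic curves for a rotated complex structure; see Harvey-Lawson \cite{HL}. Observation II is the standard degree argument; compare Alessandrini-Nesi \cite[Theorem 2.2]{AN}. The subtraction in III is the usual first step in the study of Cauchy integrals; see Muskhelishvili \cite{Mus}. Lemma \ref{lem:jacobian} is the Hopf lemma step of \cite[Theorem 5.5]{RS}, and it appears for the disk in \cite[Lemma 5.3]{AN}.

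Section \ref{sec:prelim} contains the tools, Section \ref{sec:identity} the identity, and Section \ref{sec:char} the proof of Theorem \ref{thm:main}. Theorems \ref{thm:generator} and \ref{thm:disk} are proved in Sections \ref{sec:generator} and \ref{sec:disk}.

\section*{AI disclosure}
The proofs and the text of this note were produced by an AI language model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two classical theorems}
Beyond calculus and elementary function theory, the proof of Theorem \ref{thm:main} uses only the next two results. For the first see \cite{Brenier}, and for the second see \cite[Section 3.2]{GT}.

\begin{thm}[Brenier]
Let $\Omega,\Lambda\subset\R^2$ be bounded open sets of equal area. There is an optimal transport map from $\Omega$ to $\Lambda$, unique up to null sets. A map that pushes Lebesgue measure on $\Omega$ forward to Lebesgue measure on $\Lambda$ is optimal if and only if it agrees almost everywhere with the gradient of a convex function on $\R^2$.
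\end{thm}

\begin{thm}[Hopf lemma]
Let $U$ be a smooth Jordan domain, and let $h\in C^1(\overline U)$ be harmonic and nonconstant. Wherever $h|_{\partial U}$ attains its maximum, the outward normal derivative of $h$ is positive.
\end{thm}

\subsection{Counting preimages}

\begin{lem}\label{lem:count}
Let $\gamma$ be a positively oriented regular Jordan curve enclosing $U$. Let $\Phi:\overline U\to\R^2$ be smooth and injective on $\partial U$, with $\det D\Phi>0$ on $\overline U$. Then $\Phi\circ\gamma$ is a positively oriented regular Jordan curve. If $V$ is the domain it encloses, then $\Phi:\overline U\to\overline V$ is a diffeomorphism.
\end{lem}

\begin{proof}
Clearly $\Phi\circ\gamma$ is a regular Jordan curve. A point $a\notin\partial V$ has finitely many preimages, and $\Phi$ preserves orientation near each. Apply Stokes' theorem to $d\arg(\Phi-a)$ on $U$ with small disks around them removed. It shows that their number is the winding number of $\Phi\circ\gamma$ about $a$. This number is $0$ outside $\overline V$ and $\pm1$ in $V$. A count cannot be negative, so the sign is $+$ and the curve is positively oriented.

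The set $\Phi(U)$ is open and lies in $\overline V$, so it lies in $V$. Hence $\Phi:\overline U\to\overline V$ is a bijection, and its inverse is smooth by the inverse function theorem.
\end{proof}

\subsection{Holomorphic extension}

\begin{lem}\label{lem:extension}
Let $\zeta$ be a positively oriented regular Jordan curve enclosing $D$, and let $\eta$ be a curve satisfying \eqref{eq:moments}. Then $\eta=f\circ\zeta$ for some $f\in\Hol(D)\cap C^\infty(\overline D)$.
\end{lem}

\begin{proof}
For a smooth function $\varphi$ on $\partial D$ and $w\notin\partial D$, let
\[
 \mathcal C\varphi(w)=\frac1{2\pi i}\oint_{\partial D}\frac{\varphi(z)}{z-w}\,dz.
\]
We claim that if $\mathcal C\varphi=0$ outside $\overline D$, then $\mathcal C\varphi|_D$ extends continuously to $\overline D$ with boundary values $\varphi$. To see this, extend $\varphi$ to a Lipschitz function on $\C$ and set
\[
 R(w)=\frac1{2\pi i}\oint_{\partial D}\frac{\varphi(z)-\varphi(w)}{z-w}\,dz\qquad(w\in\C).
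\]
The integrand is bounded, so $R$ is continuous on $\C$ by dominated convergence. It vanishes outside $\overline D$, hence also on $\partial D$. In $D$ it equals $\mathcal C\varphi-\varphi$. This proves the claim.

Now define $\varphi$ by $\varphi\circ\zeta=\eta$. Up to a constant factor, the moments \eqref{eq:moments} are the Laurent coefficients of $\mathcal C\varphi$ at infinity. So $\mathcal C\varphi$ vanishes on the connected set $\C\setminus\overline D$, and the claim applies to $f=\mathcal C\varphi$. Integration by parts gives $(\mathcal C\varphi)'=\mathcal C\varphi_1$, where $\varphi_1\circ\zeta=\eta'/\zeta'$. This derivative also vanishes outside $\overline D$, so the claim applies to $f'$, and by induction to every derivative of $f$.
\end{proof}

\section{An Identity for Optimal Transport}\label{sec:identity}

In this section and the next, $\Omega$ and $\alpha$ are as in Theorem \ref{thm:main}. For a smooth map $T=(p,q):\overline\Omega\to\R^2$, consider the complex functions $Z=x+iq$ and $W=p+iy$ on $\overline\Omega$. Expanding the product gives
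\begin{equation}\label{eq:identity}
 dW\wedge dZ=\bigl[(q_x-p_y)+i(\det DT-1)\bigr]\,dx\wedge dy.
\end{equation}
A symmetric $2\times2$ matrix of determinant one is positive definite exactly when its last diagonal entry is positive. Hence $DT$ is symmetric and positive definite with determinant one if and only if
\begin{equation}\label{eq:system}
 dW\wedge dZ=0\quad\text{and}\quad q_y>0\qquad\text{on }\overline\Omega.
\end{equation}

\begin{prop}\label{prop:dictionary}
A smooth map $T:\overline\Omega\to\R^2$ is the optimal transport map to some smooth Jordan domain $\Lambda$ if and only if \eqref{eq:system} holds. In that case $T:\overline\Omega\to\overline\Lambda$ is a diffeomorphism, and $T\circ\alpha$ is a positively oriented regular parametrization of $\partial\Lambda$.
\end{prop}

\begin{proof}
Assume \eqref{eq:system}. Since $\Omega$ is convex, $T=\nabla u$ for a smooth $u$ with $D^2u>0$ on $\overline\Omega$, and so $T$ is injective. By Lemma \ref{lem:count}, $T\circ\alpha$ is a positively oriented regular Jordan curve, and $T$ is a diffeomorphism onto the closure of the enclosed domain. The map preserves area, and the supremum of the tangent planes of $u$ is a convex extension to $\R^2$. Thus $T$ is optimal by Brenier's theorem.

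Conversely, let $T$ be optimal from $\Omega$ to $\Lambda$. By Brenier's theorem $DT$ is symmetric and nonnegative. By continuity $T(\overline\Omega)=\overline\Lambda$, and every closed disk $B\subset\Omega$ satisfies
\[
 |B|\le|T^{-1}(T(B))|=|T(B)|\le\int_B\det DT.
\]
So $\det DT\ge1$ and $DT>0$ on $\overline\Omega$. Then $T$ is injective, both inequalities are equalities, and $\det DT=1$. This is \eqref{eq:system}, and the first paragraph gives the remaining assertions.
\end{proof}

\section{Characterization}\label{sec:char}

\subsection{The Jacobian on the boundary}

\begin{lem}\label{lem:jacobian}
Let $\gamma$ be a positively oriented regular Jordan curve enclosing $U$. If $X:\overline U\to\R^2$ is smooth and harmonic, and $X\circ\gamma=\alpha$, then $\det DX>0$ on $\partial U$.
\end{lem}

\begin{proof}
Fix $t$. Let $\nu$ be the outward unit normal to $\Omega$ at $\alpha(t)$, and let $N$ be that to $U$ at $\gamma(t)$. The boundary values $\nu\cdot\alpha$ of the harmonic function $\nu\cdot X$ are nonconstant, and by convexity they are largest at $t$. The Hopf lemma gives, at $\gamma(t)$,
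\[
 |\gamma'|\det DX=\det(\partial_NX,\alpha')=|\alpha'|\,\nu\cdot\partial_NX>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Necessity]
Assume (1). By Proposition \ref{prop:dictionary}, \eqref{eq:system} holds and $\beta=T\circ\alpha$ is a positively oriented regular parametrization of $\partial\Lambda$. For this choice $\zeta=Z\circ\alpha$ and $\eta=W\circ\alpha$. The map $Z=x+iq$ has Jacobian $q_y>0$. It is injective because $q$ increases strictly along each vertical chord of $\overline\Omega$. By Lemma \ref{lem:count}, $\zeta$ is a positively oriented regular Jordan curve. Stokes' theorem gives
\[
 \int_0^{2\pi}\eta\,\zeta^j\zeta'\,dt=\oint_{\partial\Omega}WZ^j\,dZ=\int_\Omega Z^j\,dW\wedge dZ=0.\qedhere
\]
\end{proof}

\begin{proof}[Sufficiency]
Assume (2), and take $D$ and $f$ from Lemma \ref{lem:extension}. The harmonic map $X(z)=(\Rea z,\Ima f(z))$ satisfies $X\circ\zeta=\alpha$ and has Jacobian $\Rea f'$. This Jacobian is positive on $\partial D$ by Lemma \ref{lem:jacobian}. Being harmonic, it is positive on $\overline D$. By Lemma \ref{lem:count}, $X:\overline D\to\overline\Omega$ is a diffeomorphism.

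Put $Z=X^{-1}$ and $W=f\circ Z$. Then $\Rea Z=x$ and $\Ima W=y$, so these are the functions attached to the map $T=(\Rea W,\Ima Z)$. They satisfy
\[
 dW\wedge dZ=f'(Z)\,dZ\wedge dZ=0,\qquad q_y=\det DZ>0,
\]
and $T\circ\alpha=\beta$. By Proposition \ref{prop:dictionary}, $T$ is the optimal transport map onto the domain enclosed by $\beta$, which is $\Lambda$. It is a diffeomorphism of the closures, and $DT>0$ by \eqref{eq:system}.
\end{proof}

\begin{rem}
The sufficiency proof needs only the conditions on $\zeta$ and \eqref{eq:moments}. They force $\beta$ to be a regular Jordan curve enclosing area $|\Omega|$.
\end{rem}

\section{General Holomorphic Generators}\label{sec:generator}

Here the source need not be convex. We use the convex envelope of \cite[Proposition 3.3]{RS}, which makes it unnecessary to compute $\nabla u$ or $D^2u$ beforehand.

\begin{proof}[Proof of Theorem \ref{thm:generator}]
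Both maps in \eqref{eq:XY} are injective with Jacobian $\Rea f'>0$. So $T:\Omega\to\Lambda$ is a diffeomorphism with $\det DT=1$. Fix $z_0\in D$ and define
\[
 v(z)=\Ima z\,\Ima f(z)+\Rea\int_{z_0}^zf(\xi)\,d\xi,\qquad
 \ell_z(P)=v(z)+Y(z)\cdot(P-X(z)).
\]
After rearrangement, \eqref{eq:support} reads $\ell_z(X(w))\le v(w)$, and equality holds for $z=w$. The slopes $Y(z)$ are bounded, so $u=\sup_z\ell_z$ is a finite convex function on $\R^2$ with $u\circ X=v$. In particular $u$ is smooth in $\Omega$. Since $\ell_z$ touches $u$ from below at $X(z)$, we have $\nabla u=T$ there. The matrix $D^2u=DT$ is nonnegative with determinant one, hence positive. Brenier's theorem gives optimality and uniqueness.
\end{proof}

\section{Transport from the Disk and Harmonic Maps}\label{sec:disk}

We recall some facts from Fourier series. For smooth real functions $v,w$ on the circle, $v+iw$ extends to some $G\in\Hol(\D)\cap C^\infty(\overline\D)$ exactly when $w-\Hil v$ is constant. In that case
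\begin{equation}\label{eq:zG}
 zG'(z)=Kv-iv'\qquad(z=e^{it}),
\end{equation}
and $Kv$ is the outward normal derivative of the harmonic extension of $v$. Also $\Hil^2=-1$ on functions of mean zero. Consequently, $\beta-J\Hil\alpha$ is constant exactly when $\zeta$ and $\eta$ both extend holomorphically to $\D$.

We also use the Riemann mapping theorem in the form due to Kellogg and Warschawski \cite[Theorems 3.5 and 3.6]{Pomm}: every smooth Jordan domain is the image of $\D$ under a conformal map that extends to a diffeomorphism of the closures.

The zero count in the next lemma follows \cite[Section 3]{AN}.

\begin{lem}\label{lem:disk}
Let $\alpha$ be a circle diffeomorphism, let $\beta=J\Hil\alpha+c$, and let $G$ be the holomorphic extension of $\zeta$. Then $G'$ has no zeros in $\overline\D$. Moreover $\beta$ is a positively oriented regular Jordan curve enclosing area $\pi$, and the optimal transport map from $\D$ to the enclosed domain is smooth on $\overline\D$ with $DT>0$.
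\end{lem}

\begin{proof}
Let $F$ extend $\eta$. The harmonic map $X=(\Rea G,\Ima F)$ has boundary values $\alpha$ and Jacobian $\Rea(F'\overline{G'})$, which is positive on the circle by Lemma \ref{lem:jacobian}. So $\zeta'=ie^{it}G'(e^{it})$ never vanishes. Its real part $x'$ has only two zeros per period, so $\zeta'$ winds at most once about $0$. By the argument principle $G'$ has no zeros.

Hence $\Rea(F'/G')$ is harmonic, and it is positive on $\overline\D$ because it is positive on the circle. By Lemma \ref{lem:count}, $X$ is a diffeomorphism of $\overline\D$. The functions $Z=G\circ X^{-1}$ and $W=F\circ X^{-1}$ have $\Rea Z=x$ and $\Ima W=y$, and they satisfy \eqref{eq:system}. The corresponding map has $T\circ\alpha=\beta$, so Proposition \ref{prop:dictionary} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Lemma \ref{lem:disk} shows that (2) implies (1). If (1) holds, take $\alpha$ and $\beta$ from Theorem \ref{thm:main}, take $D$ and $f$ from Lemma \ref{lem:extension}, and let $G:\overline\D\to\overline D$ be a Riemann map. Reparametrize $\alpha$ and $\beta$ together so that $\zeta(t)=G(e^{it})$. Then $G$ and $f\circ G$ extend $\zeta$ and $\eta$, which gives (2).

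Assume (2), with $g=J\Hil\alpha+c$ and $\alpha=(\cos\theta,\sin\theta)$. Then $Kg=-J\alpha'=\theta'\alpha$ and $K\alpha=-Jg'$. So $Kg/|Kg|=\alpha$ and $g'\cdot K\alpha=0$, which gives (3).

Finally assume (3), and put $n=Kg/|Kg|=(\cos\theta,\sin\theta)$. Since $Kg$ has mean zero, $n$ is not constant. The Hopf lemma, applied to the harmonic extension of $n(t_0)\cdot n$ for each $t_0$, gives $n\cdot Kn>0$. By \eqref{eq:zG},
\[
 a=Kg-ig'\qquad\text{and}\qquad b=Kn-in'
\]
extend to holomorphic maps $\D\to\C^2$ that vanish at $0$. As in \cite[Section 8]{RS}, we consider their bilinear product $a\cdot b$. On the circle its imaginary part is $-g'\cdot Kn-Kg\cdot n'=0$. So it is constant, and therefore zero. Its real part gives
\[
 g'\cdot n'=|Kg|\,n\cdot Kn>0.
\]
Thus $g$ is regular, and $n'=\theta'Jn$ never vanishes and has the same winding number as $g'$, namely one. It follows that $n$ is a circle diffeomorphism.

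By \eqref{eq:zG} and Lemma \ref{lem:disk} with $\alpha=n$, the only zero of $b_1$ in $\overline\D$ is a simple one at the origin. So $\rho=ia_2/b_1$ is holomorphic in $\D$ and continuous on $\overline\D$, and $a\cdot b=0$ gives $a=-i\rho Jb$. On the circle this reads
\begin{equation}\label{eq:rho}
 Kg-ig'=\rho\,(\theta'n-iJKn).
\end{equation}
The product with $Jn$ gives $g'\cdot Jn=\rho\,n\cdot Kn$. Hence $\rho$ is real on the circle, and so it is constant. The real part of \eqref{eq:rho} shows that $\rho>0$, and the imaginary part shows that $g=\rho J\Hil n+c$. By Lemma \ref{lem:disk} this curve encloses area $\rho^2\pi$. Therefore $\rho=1$, and (2) holds.
\end{proof}

\end{document}
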